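\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathcal{E}}

\title{Three-Color Rado Numbers and Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\emph{Schur's theorem} says that if $n$ is large enough in terms of $k$, then any $k$-coloring of $[n]:=\{1,\dots,n\}$ has a color class containing a solution to $x+y=z$ \cite{Schur}. For a linear equation $\E$, the least $n$ with the corresponding property is the \emph{Rado number} $R_k(\E)$ \cite{Rado}. Many of these numbers are known for two colors, but few infinite families are known for three.

Myers \cite{Myers} conjectured a formula for $R_3(x-y=(m-2)z)$ that strengthens the formula for the 3-color generalized Schur numbers \cite{BB,BMRS}. Chang, De Loera, and Wesley \cite{CDW} proved this conjecture and evaluated two more families. The purpose of this paper is to give a short proof of their theorem.

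\begin{theorem}[Chang, De Loera, Wesley]\label{main}
The following formulas hold.
\begin{enumerate}
\item $R_3(x-y=(m-2)z)=m^3-m^2-m-1$ for $m\ge3$.
\item $R_3(a(x-y)=(a-1)z)=a^3+(a-1)^2$ for $a\ge3$.
\item $R_3(a(x-y)=bz)=a^3$ for $b\ge1$, $a\ge b+2$, and $\gcd(a,b)=1$.
\end{enumerate}
\end{theorem}

The upper bounds in \cite{CDW} come from three SAT computations, on sets of 685, 1365, and 40645 polynomials in the parameters. The last also uses polynomial optimization software to keep the polynomials in range. For parts 2 and 3 these computations cover $a\ge16$, and smaller $a$ are read from a table. Khamseh and Safareh \cite{KS} recently reduced part 1, for $m\ge4$, to 33 polynomials and a computer-generated analysis with 62 cases and 374 forcing steps. We know of no earlier simplification of parts 2 and 3.

We replace these certificates by one counting argument with three cases. It is run once for part 1, and once for parts 2 and 3 together.

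\begin{theorem}\label{large}
Part 1 of Theorem \ref{main} holds for $m\ge16$, and parts 2 and 3 hold for $a\ge16$.
\end{theorem}

The proof of Theorem \ref{large} uses no computer and no outside result. It leaves 83 individual equations, whose Rado numbers are at most 3571. We do not have a hand proof for these, and we quote their published values. They appear in \cite[Table 1]{CDW}, and Ahmed, Zaman, and Bright \cite[Table 1]{AZB} computed them again as part of a larger range, writing the equation as $ax+by=bz$ with the roles of $a$ and $b$ exchanged.

\begin{theorem}[\cite{AZB,CDW}]\label{small}
For $3\le m\le15$ and $3\le a\le15$, the Rado numbers in Theorem \ref{main} are those in Table \ref{values}. In part 3 the value is the same for every admissible $b$.
\end{theorem}

\begin{table}[ht]
\centering\footnotesize
\caption{The initial values of the three families}\label{values}
\begin{tabular}{c|ccccccccccccc}
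$m$ or $a$&3&4&5&6&7&8&9&10&11&12&13&14&15\\ \hline
Part 1&14&43&94&173&286&439&638&889&1198&1571&2014&2533&3134\\
Part 2&31&73&141&241&379&561&793&1081&1431&1849&2341&2913&3571\\
Part 3&27&64&125&216&343&512&729&1000&1331&1728&2197&2744&3375
\end{tabular}
\end{table}

For parts 2 and 3 this is the same finite input that the original proof needs. For part 1, the proofs in \cite{CDW,KS} reach small values of $m$ that our counting does not.

The idea is to regard the color of $z=ar$ as a color of the \emph{distance} $r$, and to look at the first distance $t$ by which all three colors have appeared. If $t$ is small, then every color class is fairly large, and the pigeonhole principle gives a distance that occurs within all three classes. If $t$ is of medium size, then a grid of 42 points cannot be colored. If $t$ is large, then the coloring resembles the extremal one, and six explicit points cannot be colored.

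The pigeonhole step is a finite form of the classical fact that difference sets of dense sets intersect, due to Stewart and Tijdeman \cite{ST} and Ruzsa \cite{Ruzsa}. The triangles found in Case 1 of Lemmas \ref{upperA} and \ref{upperB} are instances of 2-color off-diagonal Rado bounds, as studied by Myers and Robertson \cite{MR}. The colorings used for the lower bounds are also known. Those for parts 2 and 3 are from \cite{CDW}, and the block coloring for part 1 is the one in \cite{BB,KS}. We prove everything we need from these sources.

Section \ref{lemmas} contains four lemmas on colored distances that do not involve the equation. In Section \ref{rado} we apply them to $a(x-y)=bz$ and prove the main results.

\section{Distance coloring lemmas}\label{lemmas}

All colorings use the three colors red, blue, and green, and all intervals are intervals of integers. A color \emph{avoids} $r$ in a coloring if no two points at distance $r$ both have that color. A coloring $f$ of $[0,L]$ is \emph{compatible} with a coloring $d$ of $[M]$ if, for every $r\in[M]$, the color $d(r)$ avoids $r$ in $f$.

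We begin with two small configurations.

\begin{lemma}\label{six}
Suppose that in some coloring the color $X$ avoids $u$, $v$, and $u+v$, and another color $Y$ avoids $r$. Then every translate of $\{0,u,u+v\}+\{0,r\}$ in the domain contains a point of the third color.
\end{lemma}

\begin{proof}
Count the six sums with multiplicity. At most two have color $X$, and at most three have color $Y$.
\end{proof}

\begin{lemma}\label{grid}
Let a coloring $f$ of $[0,L]$ be compatible with $d$. Suppose that $d(r)=X$, that $d(u)=d(2u)=Y$, and that $d(v)=d(2v)=\dots=d(6v)=Z$, where $X,Y,Z$ are distinct. Then $L<r+2u+6v$.
\end{lemma}

\begin{proof}
Otherwise $f$ colors the 42 sums $hr+iu+jv$ with $0\le h\le1$, $0\le i\le2$, $0\le j\le6$, counted with multiplicity. Two sums that differ only in $h$ cannot both have color $X$, so at most 21 have color $X$. In the same way at most 14 have color $Y$ and at most 6 have color $Z$. But $21+14+6<42$.
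\end{proof}

A \emph{triangle} is a triple of positive integers $u,v,u+v$, where $u=v$ is allowed. It \emph{misses} a color if $d$ gives that color to none of its members. The next lemma shows that a color missed by a triangle must be common in $f$.

\begin{lemma}\label{hitting}
Let $f$ be compatible with $d$, and let $w\le T$. Suppose that $d$ uses all three colors on $[T]$ and that some triangle in $[w]$ misses the color $X$. Then there is a set $H\subseteq[0,T+w]$ with $|H|\le6$ such that every translate of $H$ in the domain of $f$ contains a point of color $X$.
\end{lemma}

\begin{proof}
The members of the triangle are the three distances among the points $0,u,u+v$. Two of these distances have the same color $Y\ne X$. Let $Z$ be the remaining color. If the third distance also has color $Y$, choose $r\le T$ with $d(r)=Z$ and apply Lemma \ref{six} to $H=\{0,u,u+v\}+\{0,r\}$.

Otherwise, name the points $p_0,p_1,p_2$ so that $r=p_2-p_0>0$ is the distance of color $Z$. Put $p_3=p_1+r$, $p_4=p_2+r$, and $H=\{p_0,\dots,p_4\}$. Each distance $|p_{i+1}-p_i|$ has color $Y$, and each distance $p_{i+2}-p_i=r$ has color $Z$. Suppose a translate of $H$ uses only $Y$ and $Z$. If one of its three inner points had color $Y$, its two neighbors in the sequence would both have color $Z$, and they are at distance $r$. So all three inner points have color $Z$. This is impossible because $p_3-p_1=r$.
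\end{proof}

We now show that the three colors cannot all be common.

\begin{lemma}\label{dense}
Let $n\ge256$, $w\le T\le n/2$, and $n-T-w\ge97$. Let $d$ be a coloring of $[n-1]$ that uses all three colors on $[T]$, and suppose each color is missed by some triangle in $[w]$. Then no coloring of $[0,n-1]$ is compatible with $d$.
\end{lemma}

\begin{proof}
Suppose $f$ is compatible with $d$, and let its color classes $A,B,C$ have sizes $\alpha\le\beta\le\gamma$. For each color, the set $H$ of Lemma \ref{hitting} has at least 97 translates in $[0,n-1]$, and a point lies in at most six of them. Hence $\alpha\ge17$.

The color of $C$ avoids some $r\le n/2$. Split $[0,n-1]$ into $r$ progressions of difference $r$. Each has some number $j\ge2$ of terms, of which at most $\lceil j/2\rceil\le2j/3$ lie in $C$. Hence $n/3\le\gamma\le2n/3$. Since $(\alpha-17)(\beta-17)\ge0$, and a concave function of $\gamma$ is smallest at an endpoint,
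\[
\alpha\beta\gamma\ \ge\ 17(n-17-\gamma)\gamma\ \ge\ 17\Big(\frac n3-17\Big)\frac{2n}3\ >\ 3n^2 .
\]
The last inequality is equivalent to $7n>1734$.

Every triple in $[0,n-1]^3$ is obtained by adding a constant to the entries of a triple whose least entry is $0$. There are only $n^3-(n-1)^3<3n^2$ triples of the latter kind. So $A\times B\times C$ contains two triples $(x,y,z)$ and $(x+r,y+r,z+r)$ with $r\in[n-1]$. Then no color avoids $r$, although $d(r)$ must.
\end{proof}

\section{Rado numbers of the equations $a(x-y)=bz$}\label{rado}

Call a coloring $\chi$ of $[N]$ \emph{valid} if it has no monochromatic solution to $a(x-y)=bz$. For a valid $\chi$ define
\[
d(r):=\chi(ar),\qquad f(x):=\chi(1+bx)
\]
wherever these make sense. Since $(y+br,\,y,\,ar)$ is a solution for all $y$ and $r$,
\begin{equation}\label{rule}
\text{the color $d(r)$ avoids $br$ in $\chi$.}
\end{equation}
It follows that $f$ is compatible with $d$. Taking $r=as$ and restricting to multiples of $a$ also gives that
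\begin{equation}\label{rule2}
\text{the color $d(as)$ avoids $bs$ in $d$.}
\end{equation}

\subsection{Lower Bounds}

\begin{lemma}\label{lower}
There is a valid coloring of $[N-1]$ in each of the following cases:
\begin{enumerate}
\item $a=1$, $b\ge2$, and $N=b^3+5b^2+7b+1$;
\item $a\ge3$, $b=a-1$, and $N=a^3+b^2$;
\item $a\ge2$, $\gcd(a,b)=1$, and $N=a^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case $\gcd(a,b)=1$, so every solution has $z=ar$ and $x-y=br$ for some $r\ge1$. Suppose that such a solution is monochromatic in the coloring described.

1. Put $u=b^2+3b+1$, so that $N-1=(b+2)u-2$. In the first block $[u-1]$, color $[b+1,b^2+2b]$ blue and the rest red. Color the middle block $[u,(b+1)u-1]$ green. Color the last block $[(b+1)u,N-1]$ as a translate of the first.

If $z\ge u$, then $bz$ exceeds the diameter of the middle block, and if $z$ is in the last block, then $bz>N$. So $z$ is in the first block. The outer blocks are more than $bu$ apart, so $x$ and $y$ lie in the same block, which we may take to be the first. There two blue numbers differ by less than $b(b+1)$, so $z$ is not blue. Two red numbers differ by less than $b$ or by an amount in $[b^2+b+1,u-2]$. But for red $z$, either $bz\in[b,b^2]$ or $bz\ge b(b+1)^2>u$.

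2. Here $N-1=ab(a+2)<a^3+a^2$. Color $a^3$ blue, the other multiples of $a^2$ red, and the remaining multiples of $a$ green. Color a nonmultiple of $a$ blue if it lies in $[ab+1,ab(a+1)]$, and red otherwise.

If $z$ is green, then $a\nmid br$, whereas green numbers differ by multiples of $a$. If $z$ is blue, then $x-y=a^2b$. So $x$ and $y$ are both nonmultiples of $a$, and blue nonmultiples differ by less than $a^2b$. If $z$ is red, then $x-y=abs$ with $1\le s<a$. This is divisible by $a$ but not by $a^2$, so again $x$ and $y$ are both nonmultiples of $a$. Red nonmultiples differ by less than $ab$ or by more than $a^2b$, a contradiction.

3. Color $x$ by the largest $j\in\{0,1,2\}$ with $a^j\mid x$. If $x$ and $y$ have color $j$, then $a^{j+1}\mid bz$. Hence $a^{j+1}\mid z$, and $z$ does not have color $j$.
\end{proof}

\subsection{The Upper Bound for $b<a$}

One bound covers parts 2 and 3 of Theorem \ref{main}.

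\begin{lemma}\label{upperA}
If $a\ge16$ and $1\le b<a$, then $R_3(a(x-y)=bz)\le\max\{a^3,\ a^2b+a^2+b^2\}$.
\end{lemma}

\begin{proof}
Let $N$ be this maximum, and suppose $\chi$ is a valid coloring of $[N]$. Then $d$ is defined on $[a^2]$. Put $c=a-b$ and $L=a^2+a+1+6c$. If $c=1$, then $1+bL\le1+ab(a+2)=N$. If $c\ge2$, then $6c+1\le a(c-1)$, so $bL\le ab(a+c)<a^3$. In either case $f$ is defined on $[0,L]$.

By \eqref{rule2} with $s=a$ we have $d(a^2)\ne d(ac)$. So there is a least $\ell\le a$ with $d(\ell a)\ne d(a)$. Say $d(a)$ is red and $d(\ell a)$ is blue. By \eqref{rule2}, red avoids $bs$ in $d$ for $1\le s<\ell$, and blue avoids $b\ell$. In particular,
\begin{equation}\label{notredA}
d(cs)\text{ and }d(a+bs)\text{ are not red for }1\le s<\ell,
\end{equation}
because $cs=as-bs$. The numbers $c$ and $a+b(\ell-1)$ differ by $b\ell$, so they are not both blue in $d$, and one of them is green. Let $t$ be least such that $d$ uses all three colors on $[t]$. We have shown that $t\le\ell a$.

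\medskip
\emph{Case 1: $t\le6a$.} We use \eqref{rule2} to find a triangle that misses a given color $X$.
\begin{itemize}
\item If $d(2a)=X$, then $X$ avoids $2b$ in $d$. So neither of $2(a\pm b)$ has color $X$, and some $u\in\{a-b,a+b\}$ does not have color $X$. Take $u,u,2u$.
\item If $d(2a)\ne X$ and $d(a)=X$, take $a-b,\ a+b,\ 2a$.
\item If $d(2a)\ne X$ and $d(a)\ne X$, take $a,a,2a$.
\end{itemize}
Now apply Lemma \ref{dense} with $n=a^2$, $T=6a$, and $w=4a-2$. Here $T\le n/2$ and $n-T-w=a^2-10a+2\ge98$, so we have a contradiction.

\medskip
\emph{Case 2: $6a<t\le a^2-a+1$.} Then $\ell\ge7$, so $d(a)$ and $d(2a)$ are red. The color $d(t)$ does not occur in $d$ before $t$. By \eqref{notredA}, the colors $d(c),d(2c),\dots,d(6c)$ are neither red nor $d(t)$, so they all equal the remaining color. Lemma \ref{grid} gives $L<t+2a+6c\le L$, a contradiction.

\medskip
\emph{Case 3: $t>a^2-a+1$.} Then $\ell=a$. Since $a+b(a-1)\le a^2-a+1$, both red and green occur in $d$ on $[a^2-a+1]$, so blue does not. The numbers
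\[
a-b,\qquad 2a-b,\qquad a+bs\quad(1\le s<a)
\]
lie in this interval. They are not red in $d$, by \eqref{notredA} and because $d(2a)$ is red. So they are green in $d$. If $u$ and $v$ are among them, then $\chi(au)$ is green, and by \eqref{rule} neither of $au\pm bv$ is green in $\chi$. Put $x_h=(a-b)^2+abh$. Then
\begin{align*}
x_0&=a(a-b)-b(a-b),& x_1&=a(a+b)-b(2a-b),\\
x_2&=a(a+b)-b(a-b),& x_h&=a\big(a+b(h-3)\big)+b(a+b)\quad(a\le h\le a+2).
\end{align*}
These six numbers lie in $[N]$, since $x_{a+2}=a^2b+a^2+b^2$, and none of them is green in $\chi$. They form a translate of $\{0,ab,2ab\}+\{0,a^2b\}$. By \eqref{rule}, red avoids $ab$ and $2ab$ in $\chi$, and blue avoids $a^2b$. This contradicts Lemma \ref{six}.
\end{proof}

\subsection{The Upper Bound for $a=1$}

The same three cases apply, and now $d=\chi$.

\begin{lemma}\label{upperB}
If $b\ge14$, then $R_3(x-y=bz)\le b^3+5b^2+7b+1$.
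\end{lemma}

\begin{proof}
Put $L=b^2+5b+7$ and $N=1+bL$, and suppose $\chi$ is a valid coloring of $[N]$. Then $f$ is defined on $[0,L]$. Below, all colors refer to $\chi$.

Since $\chi(b+1)\ne\chi(1)$, there is a least $\ell\le b+1$ with $\chi(\ell)\ne\chi(1)$. Say $1$ is red and $\ell$ is blue. By \eqref{rule}, red avoids $bs$ for $1\le s<\ell$, and blue avoids $b\ell$. In particular,
\begin{equation}\label{notredB}
(b+1)s\text{ and }1+bs\text{ are not red for }1\le s<\ell.
\end{equation}
Let $t$ be least such that all three colors occur in $[t]$. We claim that $t$ exists and is at most $1+b(\ell+2)$. If no number up to this bound is green, then $1+b$ is blue, so $1+b(\ell+1)$ is red. The numbers $1+2b$ and $1+b(\ell+2)$ are at distances $b(\ell-1)$ and $b$ from it, so both are blue. They differ by $b\ell$, which proves the claim.

\medskip
\emph{Case 1: $t\le8b+1$.} We show that each color class $X$ is missed by a triangle in $[3b+2]$. Suppose instead that every such triangle meets $X$. In particular, $X$ contains $u$ or $2u$ whenever $2u\le3b+2$.
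\begin{itemize}
\item If $1\in X$, then $X$ avoids $b$. So $b+1\notin X$ and $2b+2\in X$. Hence $b+2,\,3b+2\notin X$, and $2\notin X$ because $(2b+2,2,2)$ is a solution. The triangles $2,b,b+2$ and $b+2,2b,3b+2$ now put both $b$ and $2b$ in $X$, a contradiction.
\item If $1\notin X$, then $2\in X$ and $X$ avoids $2b$. So $2b+2\notin X$, $b+1\in X$, and $3b+1\notin X$. The triangles $1,3b,3b+1$ and $1,3b+1,3b+2$ put $3b$ and $3b+2$ in $X$. Then the triangle $b,b+2,2b+2$ misses $X$, a contradiction.
\end{itemize}
Now apply Lemma \ref{dense} with $n=L+1\ge274$, $T=8b+1$, and $w=3b+2$. Here $n-2T=b^2-11b+6>0$ and $n-T-w=(b-1)(b-5)\ge117$, so we have a contradiction.

\medskip
\emph{Case 2: $8b+1<t\le(b+1)^2$.} Then $\ell\ge7$, so $1,\dots,6$ are red. By \eqref{notredB} and the choice of $t$, the numbers $b+1$ and $2(b+1)$ both have the color that is neither red nor $\chi(t)$. Lemma \ref{grid} gives $L<t+2(b+1)+6\le b^2+4b+9\le L$, a contradiction.

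\medskip
\emph{Case 3: $t>(b+1)^2=1+b(b+2)$.} Then $\ell=b+1$, and no number in $[(b+1)^2]$ is green. By \eqref{notredB}, $1+bs$ is blue for $1\le s\le b$. Since blue avoids $b(b+1)$, the numbers
\[
(b+1)^2+bj=\big(1+b(j+1)\big)+b(b+1)\qquad(0\le j\le4)
\]
are not blue. The first is therefore red, and then the other four are green. These four are $u+bi$ for $0\le i\le3$, where $u=b^2+3b+1$. By \eqref{rule}, none of the numbers
\[
(u+bi)+b(u+bj)=(b+1)u+b(i+bj)\qquad(0\le i\le3,\ 0\le j\le1)
\]
is green. The largest of them is $(b+1)u+b(b+3)=N$, and they include a translate of $\{0,b,2b\}+\{0,b(b+1)\}$. Since red avoids $b$ and $2b$, and blue avoids $b(b+1)$, this contradicts Lemma \ref{six}.
\end{proof}

\subsection{Proofs of Main Results}

\begin{proof}[Proof of Theorem \ref{large}]
For part 1 put $b=m-2\ge14$. Then $m^3-m^2-m-1=b^3+5b^2+7b+1$, and Lemmas \ref{lower} and \ref{upperB} give the formula.

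For parts 2 and 3, note that $a^2b+a^2+b^2$ equals $a^3+(a-1)^2$ when $b=a-1$, and is less than $a^2(b+2)\le a^3$ when $b\le a-2$. So the upper bound in Lemma \ref{upperA} matches the lower bound in Lemma \ref{lower} in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{large} covers $m\ge16$ and $a\ge16$. The remaining values are given by Theorem \ref{small}, and they agree with the three formulas.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZB} T. Ahmed, L. Zaman, and C. Bright. Symbolic sets for proving bounds on Rado numbers. In \emph{10th International Workshop on Satisfiability Checking and Symbolic Computation}, 2025. arXiv:2505.12085.

\bibitem{BB} A. Beutelspacher and W. Brestovansky. Generalized Schur numbers. In \emph{Combinatorial Theory (Schloss Rauischholzhausen, 1982)}, pages 30--38. Springer, 1982.

\bibitem{BMRS} L. Boza, J. M. Mar\'in, M. P. Revuelta, and M. I. Sanz. 3-color Schur numbers. \emph{Discrete Appl. Math.}, 263:59--68, 2019.

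\bibitem{CDW} Y. Chang, J. A. De Loera, and W. J. Wesley. Rado numbers and SAT computations. In \emph{Proceedings of ISSAC 2022}. arXiv:2210.03262.

\bibitem{KS} A. Khamseh and M. H. Safareh. A 33-polynomial proof of a three-color Rado number formula. arXiv:2611.01714, 2026.

\bibitem{Myers} K. Myers. \emph{Computational Advances in Rado Numbers}. PhD thesis, Rutgers University, 2015.

\bibitem{MR} K. Myers and A. Robertson. Two color off-diagonal Rado-type numbers. \emph{Electron. J. Combin.}, 14:R53, 2007.

\bibitem{Rado} R. Rado. Studien zur Kombinatorik. \emph{Math. Z.}, 36:424--480, 1933.

\bibitem{Ruzsa} I. Z. Ruzsa. On difference sets. \emph{Studia Sci. Math. Hungar.}, 13:319--326, 1978.

\bibitem{Schur} I. Schur. \"Uber die Kongruenz $x^m+y^m\equiv z^m \pmod p$. \emph{Jahresber. Deutsch. Math.-Verein.}, 25:114--117, 1917.

\bibitem{ST} C. L. Stewart and R. Tijdeman. On infinite-difference sets. \emph{Canad. J. Math.}, 31:897--910, 1979.

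\end{thebibliography}

\end{document}
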